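\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\vle}{\trianglelefteq}

\title{Balanced pairs in $(3+1)$-free posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two vertices of a finite poset form a balanced pair if each precedes the other in at least a third of the linear extensions. According to the $1/3$--$2/3$ conjecture, every finite poset other than a chain has such a pair. Brightwell proved this for semiorders in 1989, and Trotter, Gehrlein and Fishburn proved it for posets of height two in 1992. We prove it for all $(3+1)$-free posets, a class which contains both families. For this class we also prove the stronger gold partition conjecture of Peczarski, find the posets that attain the constant $1/3$, and show that all others exceed it by a fixed amount. The proof rests on the tangles of Guay-Paquet, Morales and Rowland.
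\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{linear extension} of a finite poset $P$ is a listing of its vertices in which $x$ comes before $y$ whenever $x<y$. We write $\prec$ for a uniformly random linear extension. The \emph{balance constant} of $P$ is
\[
  \delta(P)=\max_{x\neq y}\,\min\big(\Pr[x\prec y],\ \Pr[y\prec x]\big),
\]
with $\delta(P)=0$ for a single vertex. For example, the poset $2+1$, made of a two-vertex chain and an isolated vertex, has three linear extensions and balance constant $1/3$.

This constant measures how much one comparison can be guaranteed to reveal when sorting with partial information. The \emph{$1/3$--$2/3$ conjecture} of Kislitsyn~\cite{Kis}, Fredman~\cite{Fre} and Linial~\cite{Lin} states that $\delta(P)\geq1/3$ unless $P$ is a chain. Kahn and Saks~\cite{KS} obtained the bound $3/11$. Brightwell, Felsner and Trotter~\cite{BFT} raised it to $(5-\sqrt5)/10\approx0.276$, and Aires, Chan, Pak and Panova~\cite{ACPP} have recently improved this by a small constant. The conjecture holds for posets of sufficiently large width by work of Aires~\cite{Air}, and for posets with at most $14$ vertices by a computation of Gupta~\cite{Gup}. It is also known for posets of width two~\cite{Lin}, $6$-thin posets~\cite{Pec08}, $N$-free posets~\cite{Zag12}, posets whose cover graph is a forest~\cite{Zag19}, and Young diagrams~\cite{OS}.

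The closest results to ours are two of the oldest. Call $P$ \emph{$(i+j)$-free} if no induced subposet of $P$ is a disjoint union of chains with $i$ and $j$ vertices. Brightwell~\cite{Br89} proved the conjecture for \emph{semiorders}, the posets which are both $(3+1)$-free and $(2+2)$-free. Trotter, Gehrlein and Fishburn~\cite{TGF} proved it for posets of height two, that is, with no chain of three vertices. Both families consist of $(3+1)$-free posets, but to our knowledge the conjecture has been open for that class.

In this paper, we show that every finite $(3+1)$-free poset $P$ which is not a chain satisfies
\begin{equation}\label{eq:main}
  \delta(P)\geq\frac13 .
\end{equation}
Equality holds when $P$ is an ordinal sum of single vertices and copies of $2+1$. In every other case, we show that
\begin{equation}\label{eq:gap}
  \delta(P)>\frac13+10^{-4}.
\end{equation}
For posets of width two, the cases of equality were found by Aigner~\cite{Aig} and a gap above $1/3$ was established by Sah~\cite{Sah}. See~\cite{Br99} for the corresponding questions about general posets.

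We also prove the \emph{gold partition conjecture} of Peczarski~\cite{Pec06} for these posets. Let $t_0$ be the number of linear extensions of $P$. The conjecture asks for two successive comparisons, the second of which may depend on the outcome of the first, such that for all outcomes
\begin{equation}\label{eq:gold}
  t_0\geq t_1+t_2 .
\end{equation}
Here $t_i$ counts the linear extensions consistent with the first $i$ outcomes, and $t_2=t_1$ if the first outcome already sorts $P$. This statement implies~\eqref{eq:main}. The known cases include posets of width two and semiorders~\cite{Pec06}, and $6$-thin posets~\cite{Pec08}.

The proof is built on the \emph{tangles} which Guay-Paquet, Morales and Rowland~\cite{GMR} introduced in order to enumerate $(3+1)$-free posets. A tangle is a two-level subposet, held together by copies of $2+2$, and every outside vertex relates in the same way to all vertices on one of its levels. A $(3+1)$-free poset with no tangle is a semiorder. We show that a single tangle forces~\eqref{eq:gap} and~\eqref{eq:gold}, whatever the rest of the poset may be. The main step is an upper bound on the total bias along one level of a tangle, which depends only on the size of the other level.

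\begin{remark}
Our result on tangles (Theorem~\ref{thm:tangle}) holds in arbitrary posets, so it restricts every possible counterexample to either conjecture. No step uses a computer, and the theorems for semiorders and for height two are reproved along the way.
\end{remark}

\begin{remark}
Guay-Paquet~\cite{GP} used the same decomposition, with a different argument, to reduce the Stanley--Stembridge conjecture to semiorders. The principle that many minimal vertices of a small poset cannot be pairwise unbalanced appears in the work of Koml\'os~\cite{Kom} and Friedman~\cite{Fri}, and in~\cite{TGF}. What we need is a version which is independent of the size of $P$ and is already effective for six vertices.
\end{remark}

\noindent\textsc{Outline.}
In Section~\ref{sec:tangles}, we isolate the properties of tangles that we use. In Section~\ref{sec:separators}, we collect several ways of rearranging a linear extension. In Section~\ref{sec:windows}, we pass to the order polytope and bound the bias along a level of a tangle. In Section~\ref{sec:balance}, we treat first tangles and then semiorders, which gives~\eqref{eq:main}, \eqref{eq:gap} and~\eqref{eq:gold}.

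\section{Tangles}\label{sec:tangles}

All posets are finite. As in~\cite{GMR}, we let $D_x=\{s:s<x\}$ and $U_x=\{s:s>x\}$ be the \emph{downset} and \emph{upset} of a vertex $x$. We write
\[
  x\vle y\qquad\text{if}\qquad D_x\subseteq D_y\ \text{ and }\ U_x\supseteq U_y ,
\]
which is the order on the \emph{views} of~\cite{GMR}. The word `dually' refers to reversing the order of $P$. This changes neither $\delta(P)$ nor the truth of~\eqref{eq:gold}.

\begin{definition}\label{def:tangled}
A \emph{tangled pair} in a poset $P$ is a pair $(A,B)$ of disjoint nonempty sets of vertices such that
\begin{enumerate}[(i),nosep]
\item $D_b$ is the same for all $b\in B$, and $U_a$ is the same for all $a\in A$;
\item $U_b\setminus A$ is the same for all $b\in B$, and $D_a\setminus B$ is the same for all $a\in A$; and
\item each vertex of $B$ is below some but not all vertices of $A$, and each vertex of $A$ is above some but not all vertices of $B$.
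\end{enumerate}
We always write $p=\abs B$ and $q=\abs A$.
\end{definition}

By (i), the sets $A$ and $B$ are antichains. By (i) and (iii), we have $b\vle a$ for all $b\in B$ and $a\in A$. In particular, no vertex of $A$ is below a vertex of $B$. Note also that $p,q\geq2$, and that $(B,A)$ is a tangled pair in the dual poset.

\begin{example}\label{ex:running}
Start with the relations $b_1<a_1$, $b_1<a_2$, $b_2<a_2$ and $b_3<a_3$. Add a vertex $c$ above $b_1,b_2,b_3$, and a vertex $d$ above $a_1,a_2,a_3$. The resulting poset is $(3+1)$-free, has height three, and is not a semiorder. The pair $(\{a_1,a_2,a_3\},\{b_1,b_2,b_3\})$ is tangled.
\end{example}

The next two propositions are consequences of the tangle decomposition of~\cite{GMR}, and the pair constructed in the first is a tangle in the sense of that paper. We include proofs for completeness. Both use the following fact about incomparable vertices $x,y$ of a $(3+1)$-free poset:
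\begin{equation}\label{eq:31}
  D_x\subseteq D_y\quad\text{or}\quad U_x\subseteq U_y .
\end{equation}
Indeed, if $s\in D_x\setminus D_y$ and $s'\in U_x\setminus U_y$, then $y$ is incomparable to each vertex of the chain $s<x<s'$.

\begin{proposition}[Guay-Paquet, Morales and Rowland~\cite{GMR}]\label{prop:exists}
A $(3+1)$-free poset which is not a semiorder has a tangled pair.
\end{proposition}

\begin{proof}
Define a graph $\Gamma^\top$ on $P$ by joining two vertices when neither of their downsets contains the other, and define $\Gamma^\bot$ in the same way from upsets. Take an induced $2+2$, say $b<a$ and $b'<a'$, so that $aa'$ is an edge of $\Gamma^\top$ and $bb'$ is an edge of $\Gamma^\bot$. Let $A$ be the component of $a$ in $\Gamma^\top$, and let $B$ be the component of $b$ in $\Gamma^\bot$.

The ends of an edge of $\Gamma^\top$ are incomparable, so they have equal upsets by~\eqref{eq:31}. This and its dual give~(i).

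For an edge $xy$ of $\Gamma^\top$, let $\Delta(xy)$ be the symmetric difference of $D_x$ and $D_y$. Each vertex of $D_x\setminus D_y$ is adjacent in $\Gamma^\bot$ to each vertex of $D_y\setminus D_x$, so $\Delta(xy)$ lies in one component of $\Gamma^\bot$. If $yz$ is another edge, then $\Delta(yz)$ lies in the same component. This is clear if the two sets meet. If they do not, pick $s\in D_x\setminus D_y$ and $s'\in D_z\setminus D_y$. Then $s\notin D_z$ and $s'\notin D_x$, so $ss'$ is an edge of $\Gamma^\bot$. As $b\in\Delta(aa')$, it follows that $\Delta(xy)\subseteq B$ for every edge $xy$ within $A$. Hence every vertex which is below some but not all of $A$ belongs to $B$. This and its dual give~(ii).

Finally, each $y\in B$ has a neighbour $y'$ in $\Gamma^\bot$. The nonempty sets $U_y\setminus U_{y'}$ and $U_{y'}\setminus U_y$ lie in $A$ by the previous paragraph. This and its dual give~(iii). Since $A$ is an antichain, (iii) also shows that $A\cap B=\emptyset$.
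\end{proof}

\begin{proposition}\label{prop:listing}
The vertices of a semiorder can be listed so that $x_1\vle x_2\vle\cdots\vle x_n$.
\end{proposition}

\begin{proof}
An edge of $\Gamma^\top$ or $\Gamma^\bot$ gives an induced $2+2$, so the downsets are nested and so are the upsets. If $D_x=D_y$, then $x\vle y$ or $y\vle x$. If $D_x\subsetneq D_y$, then either $x<y$ or~\eqref{eq:31} applies to $y$ and $x$, and in both cases $x\vle y$. Thus the transitive relation $\vle$ is total.
\end{proof}

\section{Separators}\label{sec:separators}

In this section and the next, $P$ is any poset. The \emph{bias} of two vertices is
\[
  \beta(x,y)=\Pr[x\prec y]-\Pr[y\prec x].
\]
We begin with a variant of a notion of Brightwell~\cite{Br89}.

\begin{definition}
Let $x$ and $y$ be incomparable. A \emph{separator} of the ordered pair $(x,y)$ is a vertex of $(U_x\setminus U_y)\cup(D_y\setminus D_x)$.
\end{definition}

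\begin{lemma}\label{lem:swap}
Let $x$ and $y$ be incomparable.
\begin{enumerate}[(i),nosep]
\item Given a linear extension in which $x$ precedes $y$, exchanging $x$ and $y$ yields a linear extension if and only if no separator of $(x,y)$ lies between them.
\item If $x\vle y$, then $\beta(x,y)=\Pr[x\prec s\prec y\text{ for some separator $s$ of }(x,y)]\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exchange fails exactly when a vertex of $U_x\cup D_y$ lies between $x$ and $y$, and no vertex between them is in $U_y\cup D_x$. This proves (i). If $x\vle y$, then $(y,x)$ has no separators. The exchange therefore matches the extensions in which $y$ precedes $x$ with those in which $x$ precedes $y$ with no separator in between.
\end{proof}

The following sufficient condition for~\eqref{eq:gold} is due to Peczarski.

\begin{definition}
A pair of distinct vertices is \emph{even} if its bias is $0$. A triple $(x,y,z)$ of distinct vertices is \emph{golden} if
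\[
  \Pr[x\prec y\prec z]\leq m\leq\tfrac12,\qquad\text{where } m=\max\big(\Pr[y\prec x],\Pr[z\prec y]\big).
\]
A poset is \emph{golden} if it has an even pair or a golden triple.
\end{definition}

\begin{lemma}[Peczarski~\cite{Pec06}]\label{lem:golden}
A golden poset satisfies~\eqref{eq:main} and~\eqref{eq:gold}.
\end{lemma}

\begin{proof}
An even pair gives $\delta(P)=1/2$ and $t_2\leq t_1=t_0/2$. For a golden triple we have $\delta(P)\geq m$ and
\begin{equation}\label{eq:cover}
  1\leq\Pr[x\prec y\prec z]+2m\leq3m .
\end{equation}
By duality, assume that $m=\Pr[y\prec x]$, and compare $x$ with $y$. If $y$ comes first, then $t_2\leq t_1=mt_0\leq t_0/2$. Otherwise $t_1=(1-m)t_0$, and we compare $y$ with $z$. Either outcome leaves $t_2\leq mt_0$. (If the order of $y$ and $z$ is already known, any other comparison does at least as well.)
\end{proof}

A pair with a single separator gives a golden triple, as in~\cite{Br89,Pec06}. To obtain~\eqref{eq:gap}, we keep track of the slack in the argument.

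\begin{lemma}\label{lem:one}
Let $x$ and $y$ be incomparable, with $\beta(x,y)\geq0$ and $D_x=D_y$. Suppose that $U_x\setminus U_y=\{z\}$ and $y\vle z$, and let
\[
  \eta=\Pr[x\prec y\prec s\prec z\text{ for some separator $s$ of }(y,z)].
\]
Then $(x,y,z)$ is golden and $\delta(P)\geq(1+\eta)/3$.
\end{lemma}

\begin{proof}
The vertices $y$ and $z$ are incomparable. Since $x<z$, the three events $y\prec x$, $x\prec y\prec z$ and $z\prec y$ partition the linear extensions. As $z$ is the only separator of $(x,y)$, exchanging $x$ and $y$ shows that $\Pr[x\prec y\prec z]\leq\Pr[y\prec x]\leq1/2$. As $(z,y)$ has no separators, exchanging $y$ and $z$ shows that $\Pr[z\prec y]=\Pr[x\prec y\prec z]-\eta$. So the triple is golden, and $1\leq3\Pr[y\prec x]-\eta$.
\end{proof}

\begin{example}
The poset with relations $x<z$, $x<s$ and $y<s$ has five linear extensions. Only $x\prec y\prec s\prec z$ contributes to $\eta$. Thus $\eta=1/5$, and Lemma~\ref{lem:one} gives the exact value $\delta=2/5$.
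\end{example}

Most of our lower bounds for $\eta$ come from the next lemma.

\begin{lemma}\label{lem:refill}
Let $M\subseteq P$ be the disjoint union of $M_1$, $M_2$ and $M_3$, and suppose that
\begin{enumerate}[(i),nosep]
\item no vertex of $M_j$ is below a vertex of $M_i$ when $i<j$;
\item a vertex outside $M$ which is below some vertex of $M_1\cup M_2$ is below all of $M_2\cup M_3$; and
\item a vertex outside $M$ which is above some vertex of $M_2\cup M_3$ is above all of $M_1\cup M_2$.
\end{enumerate}
Fix a linear extension of $M_2$. With probability at least $\abs{M_1}!\,\abs{M_3}!/\abs{M}!$, the order $\prec$ restricted to $M$ lists first $M_1$, then $M_2$ in the fixed order, and then $M_3$.
\end{lemma}

\begin{proof}
Given a linear extension of $P$, refill the positions occupied by $M$ as described, keeping the relative orders of $M_1$ and of $M_3$. By~(i), the relations within $M$ are respected.

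Let $c\notin M$ be below $e\in M$. If $e\in M_3$, then $e$ has not moved earlier, so it still follows $c$. Otherwise, by~(ii), $c$ precedes the first position that was occupied by $M_2\cup M_3$. The vertices of $M$ before that position have not moved, and all other vertices of $M$ are now at or after it. So again $e$ follows $c$. The case $c>e$ is dual.

Hence the result is a linear extension. It has at most $\abs M!/(\abs{M_1}!\,\abs{M_3}!)$ preimages.
\end{proof}

\begin{corollary}\label{cor:refill}
If $(A,B)$ is a tangled pair, then all of $B$ precedes all of $A$ with probability at least $1/\binom{p+q}{p}$. Given this event, the relative orders of $A$ and of $B$ are independent and uniform.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:refill} to $(M_1,M_2,M_3)=(B,\emptyset,A)$. On this event, each of $A$ and $B$ can be permuted freely among its own positions, by (i) and (ii) of Definition~\ref{def:tangled}.
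\end{proof}

\section{Windows}\label{sec:windows}

Let $X$ be a uniformly random point of the \emph{order polytope}, the set of points of $[0,1]^P$ with $X_x\leq X_y$ whenever $x<y$. This polytope is divided into congruent simplices indexed by the linear extensions~\cite{Sta}, so we may take $\prec$ to be the order of the coordinates of $X$. Given all other coordinates, $X_x$ is uniform on an interval, the \emph{window} of $x$ (compare~\cite{AK}).

The vertices on the lower level of a tangle have windows with a common left end, so their biases depend only on the ratios of the lengths of these windows. We prove the following bound by controlling these ratios.

\begin{theorem}\label{thm:bias}
Let $(A,B)$ be a tangled pair, and let $b_1,\ldots,b_p$ be any listing of $B$. Then
\[
  \sum_{i=1}^{p-1}\beta(b_i,b_{i+1})\leq\frac{q-1}{q+1}+\frac{q-1}{11}.
\]
\end{theorem}

We need two lemmas. The first describes the distribution to which the proof reduces.

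\begin{lemma}\label{lem:cube}
Let $0\leq\alpha<1$, and let $I_1,\ldots,I_p$ be subsets of $\{1,\ldots,d\}$. For $\xi\in[\alpha,1]^d$, let $r_i=\min(\{1\}\cup\{\xi_j:j\in I_i\})$. If $\xi$ is random, with density proportional to $r_1r_2\cdots r_p$, then
\[
  \sum_{i=1}^p\EE\Big[\frac1{r_i}-1\Big]\leq d\qquad\text{and}\qquad\EE[r_1]\geq\frac2{d+2}.
\]
\end{lemma}

\begin{proof}
Let $Z=\int r_1\cdots r_p$, where all integrals are over the cube. For $0<\varepsilon<1$, apply the map $t\mapsto\varepsilon+(1-\varepsilon)t$ to each coordinate. This sends the cube into itself, has Jacobian $(1-\varepsilon)^d$, and replaces each $r_i$ by $r_i+\varepsilon(1-r_i)$. Integrating only over the image, we get
\[
  1\geq\frac{(1-\varepsilon)^d}{Z}\int\prod_i\big(r_i+\varepsilon(1-r_i)\big)
   \geq(1-\varepsilon)^d\Big(1+\varepsilon\sum_i\EE\Big[\frac1{r_i}-1\Big]\Big).
\]
The first inequality of the lemma follows on letting $\varepsilon\to0$.

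For the second, let $Y$ be uniform on $[0,r_1]$ given $\xi$. The same substitution replaces $r_1-\varepsilon$ by $(1-\varepsilon)r_1$ and does not decrease the other $r_i$. Hence
\[
  \Pr[Y>\varepsilon]=\frac1Z\int\max(r_1-\varepsilon,0)\,r_2\cdots r_p\geq(1-\varepsilon)^{d+1}.
\]
Integrating over $\varepsilon$ gives $\EE[r_1]/2=\EE[Y]\geq1/(d+2)$.
\end{proof}

The second lemma compares a bias with a quantity that telescopes.

\begin{lemma}\label{lem:pointwise}
For $r,r'\in(0,1]$, we have
\[
  \frac{r'-r}{\max(r,r')}\leq r'-r+\frac1{11}\Big(\frac1r-1\Big).
\]
\end{lemma}

\begin{proof}
If $r'\leq r$, the left side is at most $r'-r$. If $r'>r$, put $t=\sqrt r$. The left side then exceeds $r'-r$ by $1+r-r'-r/r'$, which is at most $(1-t)^2$. With $g=(\sqrt5-1)/2$, we have the identity
\[
  g^5(1+t)-t^2(1-t)=(t-g)^2(t+g^3)\geq0,
\]
and $g^5=(5\sqrt5-11)/2<1/11$. Thus $t^2(1-t)\leq(1+t)/11$. Multiplying by $(1-t)/t^2$ gives $(1-t)^2\leq(1/r-1)/11$.
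\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
Let $S_i=U_{b_i}\cap A$, which is nonempty. Condition on the coordinates of $X$ outside $A\cup B$. By Definition~\ref{def:tangled}, the remaining coordinates are uniform on a set of the form
\[
  \lambda\leq X_b\leq\mu\quad(b\in B),\qquad
  \lambda'\leq X_a\leq\mu'\quad(a\in A),\qquad
  X_{b_i}\leq X_a\quad(a\in S_i).
\]
Here $\lambda\leq\lambda'$, since $D_b\subseteq D_a\setminus B$. Translate so that $\lambda=0$, and put
\[
  w_i=\min\big(\{\mu\}\cup\{X_a:a\in S_i\}\big),\qquad W=\max_iw_i\leq\mu' .
\]
The coordinates of $A$ have density proportional to $w_1\cdots w_p$ on $[\lambda',\mu']^A$. Given them, the $X_{b_i}$ are independent and uniform on the windows $[0,w_i]$.

Let $A'=\{a\in A:X_a<W\}$. If $w_i=W$, then $S_i$ is disjoint from $A'$. Therefore $d=\abs{A'}$ is at most $q-1$.

Next we condition on $A'$. Fix a set $A_0\subseteq A$ which is disjoint from some $S_i$, and let $W_0=\max\{w_i:S_i\cap A_0=\emptyset\}$. This depends only on the coordinates outside $A_0$. We have $A'=A_0$ if and only if
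\[
  X_a<W_0\ \text{ for all }a\in A_0\qquad\text{and}\qquad X_a\geq W_0\ \text{ for all }a\in A\setminus A_0,
\]
because either condition implies that $W=W_0$. On this event,
\[
  w_i=\min\big(\{W\}\cup\{X_a:a\in S_i\cap A_0\}\big)\qquad\text{for every }i.
\]
So, once we also condition on $A'$ and on the coordinates of $A\setminus A'$, the number $W$ is fixed. If $d>0$, the vector $\xi=(X_a/W)_{a\in A'}$ has the distribution of Lemma~\ref{lem:cube}, with $\alpha=\lambda'/W$, $I_i=S_i\cap A'$ and $r_i=w_i/W$. If $d=0$, then all the $r_i$ equal $1$ and the conclusions of that lemma hold trivially.

Two independent uniform variables on $[0,r]$ and $[0,r']$ have bias $(r'-r)/\max(r,r')$. By Lemmas~\ref{lem:pointwise} and~\ref{lem:cube}, the sum of the conditional biases is therefore at most
\[
  \EE[r_p-r_1]+\frac1{11}\sum_{i=1}^{p-1}\EE\Big[\frac1{r_i}-1\Big]
  \leq\frac d{d+2}+\frac d{11}\leq\frac{q-1}{q+1}+\frac{q-1}{11}.
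\]
Averaging over everything that we conditioned on completes the proof.
\end{proof}

Windows also give one more lower bound for $\eta$, which we will use for semiorders.

\begin{lemma}\label{lem:middle}
In the situation of Lemma~\ref{lem:one}, suppose that $U_y\subseteq U_x$, and that $y\vle y'\vle z$ for some vertex $y'$ incomparable to $x$ and $y$. Then $\eta\geq\beta(y,y')^2/8$.
\end{lemma}

\begin{proof}
Let $E$ be the event that $y\prec s\prec z$ for some separator $s\neq x$ of $(y,z)$.

Every separator $s$ of $(y,y')$ is a separator of $(y,z)$ other than $x$. Consider a linear extension with $y\prec s\prec y'$ for such an $s$. If $y'\prec z$, it lies in $E$. If $z\prec y'$, then these two vertices are incomparable and $(z,y')$ has no separators, so exchanging them gives a linear extension in $E$. By Lemma~\ref{lem:swap}(ii), we get $0\leq\beta(y,y')\leq2\Pr[E]$.

Now condition on all coordinates except $X_x$ and $X_y$. After a translation, these two are independent and uniform on windows $[0,w']$ and $[0,w]$, where $w'=\min(w,X_z)$. The event $E$ takes the form $X_y<\theta$ for some $\theta\in[0,w']$. Hence
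\[
  \eta\geq\Pr[X_x<X_y<\theta]=\EE\Big[\frac{\theta^2}{2ww'}\Big]
  \geq\frac12\,\EE\Big[\frac\theta w\Big]^2=\frac12\Pr[E]^2.\qedhere
\]
\end{proof}

\section{Balance}\label{sec:balance}

In this section, we combine the previous results. Large tangles are handled by Theorem~\ref{thm:bias} together with the following lemma. Its proof uses Shepp's XYZ inequality~\cite{She}, which states that $\Pr[y\prec x\text{ and }y\prec z]\geq\Pr[y\prec x]\Pr[y\prec z]$ for any three distinct vertices of a finite poset.

\begin{lemma}\label{lem:path}
Let $b_1,\ldots,b_p$ be distinct vertices, with $p\geq3$ and $\beta(b_i,b_{i+1})\geq0$ for all $i$. If no triple $(b_i,b_{i+1},b_{i+2})$ is golden, then
\[
  \sum_{i=1}^{p-1}\beta(b_i,b_{i+1})>(p-1)(\sqrt5-2).
\]
\end{lemma}

\begin{proof}
Let $u_i=\Pr[b_{i+1}\prec b_i]\leq1/2$. Let $\gamma=(3-\sqrt5)/2$, so that $\gamma=(1-\gamma)^2$. Subtracting the XYZ inequality from $\Pr[y\prec z]$ gives $\Pr[x\prec y\prec z]\leq\Pr[x\prec y]\Pr[y\prec z]$. So if $u\geq u'$ are the two numbers $u_i$ and $u_{i+1}$, then the hypothesis yields $u<(1-u)(1-u')$.

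We claim that $2u+u'<3\gamma$. This is clear if $u<\gamma$. Otherwise $2u+u'<2u+2-1/(1-u)$, and the right side is decreasing on $[\gamma,1)$ and equals $3\gamma$ at $u=\gamma$.

Thus $2u_i+u_{i+1}$ and $u_i+2u_{i+1}$ are both less than $3\gamma$. It follows that any two consecutive $u_i$ have sum less than $2\gamma$, and any three have sum less than $3\gamma$. Cutting the sequence into blocks of length two or three, we find $\sum u_i<(p-1)\gamma$. Finally, $\beta(b_i,b_{i+1})=1-2u_i$ and $1-2\gamma=\sqrt5-2$.
\end{proof}

For small tangles, we look for a pair with at most one separator.

\begin{definition}
A sequence $S_1,S_2,\ldots$ of nonempty proper subsets of a finite set is \emph{separated} if $\abs{S_i\setminus S_j}\geq2$ whenever $i<j$.
\end{definition}

\begin{lemma}\label{lem:small}
Let $(A,B)$ be a tangled pair with $p,q\leq5$. For any listings of $B$ and $A$, the sequences $(U_b\cap A)_{b\in B}$ and $(D_a\cap B)_{a\in A}$ are not both separated.
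\end{lemma}

\begin{proof}
In a separated sequence, the terms of size at most $2$ are pairwise disjoint, and at most one of them is a singleton. The complements of the terms, taken in reverse order, also form a separated sequence. Hence a separated sequence of subsets of an $n$-set has at most $n-1$ terms when $n$ is $2$, $3$ or $4$.

Suppose that both sequences are separated, and assume by symmetry that $p\geq q$. By the previous paragraph, $p=q=5$, and the sizes of the sets $U_b\cap A$ are obtained from the list $1,2,2,3,3,4$ by deleting one entry. We are using only the incidence relation between $B$ and $A$. So we may replace it by its complement, if necessary, and assume that the deleted entry is $3$ or $4$.

The three sets of sizes $1,2,2$ now partition $A$. The complements of the other two sets are disjoint, and together they contain at least three vertices. Each of these vertices lies in exactly two of the five sets. So the second sequence has three terms of size $2$. These must be disjoint subsets of a $5$-set, which is impossible.
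\end{proof}

\begin{theorem}\label{thm:tangle}
Let $P$ be any finite poset with a tangled pair. Then $P$ is golden, and $\delta(P)>1/3+10^{-4}$.
\end{theorem}

\begin{proof}
We may assume that $P$ has no even pair. Then the relation $\beta(x,y)>0$ is a tournament on the vertices. By duality, we may also assume that $p\geq q$.

Suppose first that $p\geq6$. Every tournament has a Hamiltonian path, so we can list $B$ with $\beta(b_i,b_{i+1})>0$ for all $i$. By Theorem~\ref{thm:bias}, the average of these $p-1$ biases is at most
\[
  \frac1{p+1}+\frac1{11}\leq\frac{18}{77}<\sqrt5-2 ,
\]
where the last step is $172^2=29584<29645=5\cdot77^2$. So there is a golden triple by Lemma~\ref{lem:path}. Moreover, one of the biases is at most $18/77$, which gives $\delta(P)\geq59/154>0.38$.

Now suppose that $p,q\leq5$. By Corollary~\ref{cor:refill}, all of $B$ precedes all of $A$ with probability at least $1/252$.

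If the tournament has a cycle within $A$ or within $B$, then it has a cyclic triple there, with $\beta(x,y)$, $\beta(y,z)$ and $\beta(z,x)$ all positive. Rotate the names so that $\Pr[x\prec z]$ is at most $m=\max(\Pr[y\prec x],\Pr[z\prec y])$. By Corollary~\ref{cor:refill},
\[
  \Pr[x\prec y\prec z]\leq\Pr[x\prec z]-\Pr[y\prec x\prec z]\leq m-\frac1{6\cdot252}.
\]
So the triple is golden, and~\eqref{eq:cover} gives $\delta(P)\geq m\geq1/3+1/4536$.

Otherwise, the tournament orders $A$ and $B$ linearly. List $B$ in this order and $A$ in the reverse order, and apply Lemma~\ref{lem:small}. Up to duality, we obtain $x,y\in B$ with $\beta(x,y)>0$ and $\abs{U_x\setminus U_y}\leq1$. The set $U_x\setminus U_y$ is not empty, since otherwise $y\vle x$, contrary to Lemma~\ref{lem:swap}(ii). So it consists of one vertex $z\in A$. As $y\vle z$, Lemma~\ref{lem:one} applies and gives a golden triple. Choose $s\in U_y\cap A$, which is a separator of $(y,z)$. By Corollary~\ref{cor:refill},
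\[
  \eta\geq\Pr[x\prec y\prec s\prec z]\geq\frac1{4\cdot252},
\]
and so $\delta(P)\geq1/3+1/3024$.
\end{proof}

\begin{example}
In Example~\ref{ex:running}, we have $b_1\vle b_2$ and $U_{b_1}\setminus U_{b_2}=\{a_1\}$. Thus $(b_1,b_2,a_1)$ is golden, and $a_2$ plays the role of $s$.
\end{example}

It remains to consider semiorders. Here the existence of a golden triple or an even pair is due to Brightwell~\cite{Br89} and Peczarski~\cite{Pec06}, and the count~\eqref{eq:count} below is Brightwell's. We refine the count to obtain the gap.

\begin{theorem}\label{thm:semi}
Let $P$ be a semiorder with $n\geq2$ vertices which is not an ordinal sum of two smaller posets. Then $P$ is golden, and either $P$ is the poset $2+1$ or $\delta(P)>1/3+10^{-4}$.
\end{theorem}

\begin{proof}
Again we may assume that there is no even pair. Take the listing of Proposition~\ref{prop:listing}, and abbreviate $D_{x_i}$ and $U_{x_i}$ to $D_i$ and $U_i$. The listing is a linear extension, each $D_i$ is an initial segment of it, and each $U_i$ is a final segment. Consecutive vertices are incomparable, because $x_i<x_{i+1}$ would put all of $x_1,\ldots,x_i$ below all of $x_{i+1},\ldots,x_n$.

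Let $k_i$ be the number of separators of $(x_i,x_{i+1})$. We have $k_i\geq1$, as the pair is not even. The sum of the $k_i$ telescopes to $\abs{U_1}+\abs{D_n}\leq2(n-2)$, so
\begin{equation}\label{eq:count}
  \sum_{i=1}^{n-1}(k_i-2)\leq-2 .
\end{equation}
Hence some $k_i$ equals $1$. Call such an index \emph{upper} or \emph{lower} according as its separator lies in $U_i\setminus U_{i+1}$ or in $D_{i+1}\setminus D_i$. Duality exchanges the two types. If $i$ is upper, its separator is $z=x_j$ for some $j\geq i+2$, and
\[
  D_i=D_{i+1},\qquad U_i=\{x_j,\ldots,x_n\},\qquad U_{i+1}=U_i\setminus\{z\}.
\]
Lemma~\ref{lem:one} then applies to $x=x_i$, $y=x_{i+1}$ and $z$. So $P$ is golden.

Suppose now that $\delta(P)\leq1/3+10^{-4}$. By Lemma~\ref{lem:one}, every upper index has $\eta<1/3024$. We deduce two properties of an upper index $i$.

\emph{First, $j=i+2$.} If not, Lemma~\ref{lem:middle} applies with $y'=x_{i+2}$. Since $\delta(P)<2/5$, we have $\beta(y,y')>1/5$. This gives $\eta>1/200$, a contradiction.

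\emph{Second, if $i>1$, then $k_{i-1}\geq4$.} Let $s=x_{i-1}$. As $s\notin D_i=D_{i+1}$, the final segment $U_{i-1}$ does not contain $y$. Hence $U_{i-1}=U_i$. So $s$ is a separator of $(y,z)$, and $k_{i-1}=\abs{D_i\setminus D_{i-1}}$. Take
\[
  M_1=D_i\setminus D_{i-1},\qquad M_2=\{x,y,s\},\qquad M_3=\{z\}.
\]
A vertex outside $M$ which is below some vertex of $M_1\cup M_2$ lies in $D_{i-1}$, and one which is above some vertex of $M_2\cup M_3$ lies in $U_{i+1}$. So Lemma~\ref{lem:refill} applies. If $k_{i-1}\leq3$, it gives $\eta\geq\Pr[x\prec y\prec s\prec z]\geq3!/7!=1/840$, a contradiction.

The dual properties hold for lower indices. Thus every index with $k_i=1$ is adjacent to an index in $H=\{h:k_h\geq4\}$, with two possible exceptions: the index $1$ if it is upper, and the index $n-1$ if it is lower. Let $e\leq2$ be the number of these exceptions that occur. At most $2\abs H+e$ indices have $k_i=1$, so~\eqref{eq:count} gives
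\[
  -2\geq\sum_{h\in H}(k_h-2)-2\abs H-e=\sum_{h\in H}(k_h-4)-e .
\]
Therefore $e=2$, and $k_h\leq4$ for all $h$. In particular, the index $1$ is upper, with separator $x_3$.

If $n=3$, then $P$ is $2+1$. If $n\geq4$, then $U_2=\{x_4,\ldots,x_n\}$, and $x_4$ is a separator of $(x_2,x_3)$. Take
\[
  M_1=\emptyset,\qquad M_2=\{x_1,x_2,x_3,x_4\},\qquad M_3=U_2\setminus(U_4\cup\{x_4\}).
\]
All vertices outside $M$ lie in $U_4$, so Lemma~\ref{lem:refill} applies. Since $x_1\in D_3\setminus D_2$ and $x_2\in D_4\setminus D_3$, we have $\abs{M_3}\leq(k_2-1)+(k_3-1)-1\leq5$. So the index $1$ has
\[
  \eta\geq\Pr[x_1\prec x_2\prec x_4\prec x_3]\geq\frac{5!}{9!}=\frac1{3024},
\]
a final contradiction.
\end{proof}

The statements \eqref{eq:main}, \eqref{eq:gap} and \eqref{eq:gold} of the introduction now follow.

\begin{corollary}\label{cor:main}
Let $P$ be a finite $(3+1)$-free poset which is not a chain. Then $P$ satisfies the $1/3$--$2/3$ conjecture and the gold partition conjecture. If $P$ is an ordinal sum of single vertices and copies of $2+1$, then $\delta(P)=1/3$. Otherwise, $\delta(P)>1/3+10^{-4}$.
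\end{corollary}

\begin{proof}
Write $P$ as an ordinal sum of posets which cannot be split further. Each summand is $(3+1)$-free, and at least one has more than one vertex. A uniform linear extension of $P$ is a concatenation of independent uniform linear extensions of the summands. So $\delta(P)$ is the largest balance constant of a summand, and $P$ is golden if some summand is.

By Proposition~\ref{prop:exists}, a summand with more than one vertex is a semiorder or has a tangled pair. By Theorems~\ref{thm:tangle} and~\ref{thm:semi}, it is golden, and it either equals $2+1$ or has balance constant greater than $1/3+10^{-4}$. Lemma~\ref{lem:golden} completes the proof.
\end{proof}

\begin{remark}
We have not tried to optimize the constant $10^{-4}$, and we do not know the largest gap which is valid for $(3+1)$-free posets. For arbitrary posets, both conjectures remain open.
\end{remark}

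\end{document}
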